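\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\gH}{\nabla^H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalues of the sub-Laplacian and dimension]{Inequalities for the eigenvalues of the sub-Laplacian on a Carnot group: the role of the topological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove universal inequalities for the Dirichlet eigenvalues of the horizontal Laplacian on an arbitrary Carnot group in which the dimension $N$ of the group takes the place of the rank of the horizontal distribution. In particular, $\lambda_2+\dots+\lambda_{N+1}\le (N+4)\lambda_1$, and $\lambda_{k+1}-\lambda_k\le 4\sqrt{\lambda_k\lambda_{k+1}/N}$ for every $k$. The resulting Payne--P\'olya--Weinberger bound $\lambda_2/\lambda_1\le 1+4/N$ is asymptotically optimal in every step, and it is false with the homogeneous dimension instead of $N$. The same inequalities hold on symmetric spaces of noncompact type, with eigenvalues measured from the bottom of the spectrum.
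\end{abstract}

\subjclass[2020]{35P15, 35H20, 53C17, 58J50}
\keywords{Sub-Laplacian, eigenvalue, Carnot group, universal inequality, Knothe--Rosenblatt map}

\maketitle

\section{Introduction}

The horizontal Laplacian $\Delta_H$ of a Carnot group $G$ is the local model for the sub-Laplacians of CR and sub-Riemannian geometry. Three integers compete for the role of the dimension in its spectral theory: the rank $d$ of the horizontal distribution, the topological dimension $N$, and the homogeneous dimension $Q$. One has $d<N<Q$ unless $G$ is abelian. The operator is a sum of $d$ squares, while Weyl's law and the Faber--Krahn inequality are governed by $Q$ (see \cite{Met,FH}).

This article is concerned with the dimension that governs universal eigenvalue inequalities. For the Dirichlet Laplacian on a bounded domain of $\R^n$, the inequalities of Payne, P\'olya and Weinberger \cite{PPW} and their extensions (see \cite{AB2}) give
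\begin{equation}\label{ppw}
\lambda_{k+1}\le\Big(1+\frac4n\Big)\lambda_k,\qquad \sum_{j=1}^n\lambda_{j+1}\le (n+4)\lambda_1 .
\end{equation}
The first of these was strengthened by Yang \cite{Yang}. The best bound for $\lambda_2/\lambda_1$ is due to Ashbaugh and Benguria \cite{AB1}, and its extension to all consecutive ratios in the plane is the subject of the recent preprint \cite{HSZZ}.

The subelliptic theory began with the work of Niu and Zhang \cite{NZ} on the Heisenberg group, which was improved in \cite{EHI} and \cite{IM}. Aribi and El Soufi \cite{AE} extended it to strictly pseudoconvex CR manifolds and proved that, on any Carnot group,
\begin{equation}\label{ae}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le\frac4d\sum_{i=1}^k\lambda_i(\lambda_{k+1}-\lambda_i),
\end{equation}
whence $\lambda_{k+1}/\lambda_k\le 1+4/d$. Their test functions are the horizontal coordinates, so the higher layers of the group play no part. For instance, the bound is $3$ for every group with two generators. In $\R^n$ the constant of Yang's inequality is the one dictated by Weyl's law, and this suggests that $d$ should be replaced by $Q$.

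We will see that $d$ can indeed be improved, but that the right number for the first gap is $N$. On every bounded domain of every Carnot group (Theorem \ref{thm1}),
\begin{equation}\label{i1}
\sum_{j=1}^N\lambda_{j+1}\le (N+4)\lambda_1,\qquad\text{and in particular}\qquad \frac{\lambda_2}{\lambda_1}\le 1+\frac4N .
\end{equation}
This is the Euclidean inequality in dimension $N$, although the operator differentiates in only $d$ directions. The bound $1+4/N$ also holds for $\lambda_3/\lambda_2$ and $\lambda_4/\lambda_3$, and a bound $1+O(1/N)$ holds when $k$ is at most a fixed power of $N$ (Corollary \ref{cor1}). In Section 4 we prove that, for every $k\ge1$,
\begin{equation}\label{i2}
\lambda_{k+1}-\lambda_k\le\frac4{\sqrt N}\sqrt{\lambda_k\lambda_{k+1}} .
\end{equation}
Thus consecutive ratios tend to $1$ as $N\to\infty$, uniformly in the group, the domain and the index, even when $d=2$.

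These results only use a triangular structure of the vector fields, which many solvable groups share. In Section 5 we deduce that \eqref{i1} and \eqref{i2} hold on every symmetric space of noncompact type, with $\lambda_i$ replaced by its distance to the bottom of the spectrum of the space.

Section 6 deals with optimality. For each $r\ge2$ we exhibit groups of step $r$, with $N/d\to r$ and $Q/N\to (r+1)/2$, on which
\begin{equation}\label{i3}
\sup_\Omega\frac{\lambda_2(\Omega)}{\lambda_1(\Omega)}=1+\frac{4-o(1)}N .
\end{equation}
Hence \eqref{ae} with $Q$ in place of $d$ is false already in step two, and no bound $1+C/Q$ with an absolute constant $C$ is possible.

Our test functions are built from the Knothe--Rosenblatt map \cite{Kn,Ro} of the density $u_1^2$, that is, from its conditional distribution functions. Their horizontal energy is controlled by the chain rule for Fisher information (compare \cite{Ca}), and this requires no derivative in the missing directions. For higher eigenvalues we multiply by a Clifford-valued function of these coordinates and obtain orthogonality from a Chern class. Topological arguments of this kind go back to Hersch \cite{He} and, for Dirac operators, to Vafa and Witten \cite{VW}.

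We do not know whether \eqref{ae} holds for all $k$ with $N$ in place of $d$, and we do not claim that the order $N^{-1/2}$ in \eqref{i2} is optimal.

\section{Preliminaries}

\noindent\textbf{\emph{Triangular operators:}} A smooth real vector field on $\R^N$ will be called \emph{triangular} if it has the form
\[
X=\sum_{j=1}^N c_j(x_1,\dots,x_{j-1})\,\partial_j ,
\]
with $c_1$ constant. Such a field is divergence free. Let $X_1,\dots,X_d$ be triangular fields satisfying H\"ormander's bracket condition. We write
\[
\gH u=(X_1u,\dots,X_du),\qquad \Delta_H=\sum_{a=1}^dX_a^2,
\]
and call $\Delta_H$ a \emph{triangular operator}. Integrals are taken with respect to Lebesgue measure unless otherwise stated.

Let $\Omega\subset\R^N$ be a nonempty bounded open set and $V$ a bounded real function on $\Omega$. We denote by $S^1_0(\Omega)$ the completion of $C_c^\infty(\Omega)$ for the norm $(\int|\gH u|^2+|u|^2)^{1/2}$. It embeds compactly in $L^2(\Omega)$ by the subelliptic estimate. The Dirichlet operator $-\Delta_H+V$ is defined by the form
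\[
q(u)=\int_\Omega|\gH u|^2+V|u|^2,\qquad u\in S^1_0(\Omega),
\]
which we extend componentwise to complex and vector-valued functions. Its eigenvalues are $\lambda_1\le\lambda_2\le\cdots$, with real orthonormal eigenfunctions $u_1,u_2,\dots$.

\medskip
\noindent\textbf{\emph{Basic examples:}} A simply connected Lie group $G$ is \emph{split solvable} if its Lie algebra has a chain of ideals $\mathfrak g=\mathfrak g_0\supset\mathfrak g_1\supset\dots\supset\mathfrak g_N=\{0\}$ with $\dim\mathfrak g_j=N-j$. Simply connected nilpotent groups have this property. In particular, so does a Carnot group, with stratification $\mathfrak g=V_1\oplus\dots\oplus V_r$, for which
\[
d=\dim V_1,\qquad N=\sum_i\dim V_i,\qquad Q=\sum_i i\dim V_i .
\]

\begin{lemma}\label{lem1}
A split solvable group has global coordinates in which all left-invariant vector fields are triangular and Lebesgue measure is a right Haar measure.
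\end{lemma}

\begin{proof}
Choose $e_j\in\mathfrak g_{j-1}\setminus\mathfrak g_j$. The map $x\mapsto\exp(x_Ne_N)\cdots\exp(x_1e_1)$ is a diffeomorphism from $\R^N$ onto $G$ (see \cite[Section 3.18]{Va}), and $x_1,\dots,x_j$ are coordinates on $G/G_j$, where $G_j$ is the closed normal subgroup with Lie algebra $\mathfrak g_j$.

A left-invariant field projects to a left-invariant field on $G/G_j$, so its $j$-th coefficient depends only on $x_1,\dots,x_j$. Left multiplication by $\exp(te_j)$ on $G/G_j$ is the translation of $x_j$ by $t$, so this coefficient does not depend on $x_j$. Finally, the flows of left-invariant fields are right translations, and they preserve Lebesgue measure because the fields are divergence free.
\end{proof}

The horizontal Laplacian of a Carnot group, for any scalar product on $V_1$, is therefore a triangular operator on $\R^N$.

\medskip
\noindent\textbf{\emph{The Knothe--Rosenblatt map:}} Fix a cube $\mathcal C=(-R,R)^N$ containing $\overline\Omega$ and the probability density $g=R^{-N}\prod_j\cos^2(\pi x_j/2R)$ on $\mathcal C$. We will use densities of the form
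\begin{equation}\label{rho}
\rho=|U|^2+\eta g,\qquad U\in C_c^\infty(\Omega;\C^m),\quad \eta>0 .
\end{equation}
They are smooth on $\overline{\mathcal C}$, positive in $\mathcal C$ and zero on $\partial\mathcal C$. Their horizontal Fisher information satisfies
\begin{equation}\label{fisher}
I(\rho):=\int_{\mathcal C}\frac{|\gH\rho|^2}{\rho}=4\int_{\mathcal C}|\gH\sqrt\rho|^2\le4\int_\Omega\big|\gH|U|\big|^2+\eta I(g),
\end{equation}
and $I(g)<\infty$. Let $\rho_j(x_1,\dots,x_j)$ be the integral of $\rho$ over $x_{j+1},\dots,x_N$, so that $\rho_N=\rho$ and $\rho_0$ is the total mass. Set
\[
f_j=\frac{\rho_j}{\rho_{j-1}},\qquad F_j(x)=\int_{-R}^{x_j}f_j(x_1,\dots,x_{j-1},s)\,ds .
\]
The map $F=(F_1,\dots,F_N)$ is a diffeomorphism from $\mathcal C$ onto $(0,1)^N$ with Jacobian $\prod_jf_j=\rho/\rho_0$. Hence \emph{$F_1,\dots,F_N$ are independent and uniformly distributed for the probability measure $\rho\,dx/\rho_0$.}

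Let $\Phi$ be the distribution function of the standard normal law.

\begin{lemma}\label{lem2}
For every density of the form \eqref{rho},
\begin{equation}\label{key}
\sum_{j=1}^N\int_{\mathcal C}|\gH F_j|^2\rho\le\frac{I(\rho)}{\pi^2},\qquad
\sum_{j=1}^N\int_{\mathcal C}\big|\gH(\Phi^{-1}\circ F_j)\big|^2\rho\le I(\rho).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat one triangular field $X=\sum c_i\partial_i$ and then add over $X_1,\dots,X_d$.

The integral of $c_i\partial_i\rho$ with respect to $x_i$ is zero. For $i\le j$, the coefficient $c_i$ does not depend on $x_{j+1},\dots,x_N$. Therefore
\[
\int X\rho\;dx_{j+1}\cdots dx_N=X\rho_j,\qquad 0\le j\le N .
\]
This says that $X\log\rho_j$ is the conditional expectation of $X\log\rho$ given $x_1,\dots,x_j$. The increments $X\log f_j$ of this martingale are orthogonal and $X\log\rho_0=0$, so
\begin{equation}\label{chain}
\sum_{j=1}^N\int(X\log f_j)^2\rho=\int(X\log\rho)^2\rho .
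\end{equation}

Now fix $j$ and $x'=(x_1,\dots,x_{j-1})$, and regard $XF_j$ as a function $v$ of the variable $s=F_j\in(0,1)$. On functions of $x_1,\dots,x_j$ the field $X$ commutes with $\partial_j$. Thus $\partial_jXF_j=Xf_j$, that is,
\[
v'(s)=X\log f_j .
\]
On each of the faces $x_j=\pm R$, the function $F_j$ is constant and $f_j=0$. Hence $v(0)=v(1)=0$. By \eqref{chain}, $v\in H^1_0(0,1)$ for almost every $x'$.

For such a function,
\begin{equation}\label{hardy}
\pi^2\int_0^1v^2\le\int_0^1v'^2,\qquad \int_0^1\big((\Phi^{-1})'\big)^2v^2\le\int_0^1v'^2 .
\end{equation}
The first inequality is Wirtinger's. For the second, the positive function $y=\Phi'\circ\Phi^{-1}=1/(\Phi^{-1})'$ satisfies $y''=-1/y$. For $v\in C_c^\infty(0,1)$ this gives
\[
\int_0^1\Big(v'^2-\frac{v^2}{y^2}\Big)=\int_0^1y^2\big((v/y)'\big)^2\ge0,
\]
and the general case follows by density and Fatou's lemma.

We multiply \eqref{hardy} by $\rho_{j-1}(x')$, integrate in $x'$, sum over $j$ and use \eqref{chain}.
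\end{proof}

\section{Eigenvalues of triangular operators and the first eigenfunction}

We call a finite subset of $\Z^N$, or of $(\Z+\frac12)^N$, \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates.

\begin{theorem}\label{thm1}
Let $\Delta_H$ be a triangular operator on $\R^N$ and let $\Omega$ be a bounded open set. Put $K=\lambda_1-\int_\Omega Vu_1^2$. The Dirichlet eigenvalues of $-\Delta_H+V$ in $\Omega$ satisfy
\begin{equation}\label{t1a}
\sum_{j=1}^N(\lambda_{j+1}-\lambda_1)\le4K .
\end{equation}
Moreover, for every symmetric set $\mathcal S$,
\begin{equation}\label{t1b}
\sum_{i=1}^{|\mathcal S|}(\lambda_i-\lambda_1)\le\frac{16K}N\sum_{m\in\mathcal S}|m|^2,
\end{equation}
and, for every $k\ge1$,
\begin{equation}\label{t1c}
\frac1k\sum_{i=1}^k(\lambda_i-\lambda_1)\le4k^{2/N}K .
\end{equation}
\end{theorem}

Equality holds in \eqref{t1a} for the harmonic oscillator on $\R^N$, so the constant $4$ cannot be lowered. For Carnot groups we obtain the following.

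\begin{corollary}\label{cor1}
Let $\Omega$ be a bounded domain of a Carnot group of dimension $N$. The Dirichlet eigenvalues of $-\Delta_H$ satisfy
\[
\sum_{j=1}^N\lambda_{j+1}\le(N+4)\lambda_1,\qquad \lambda_{k+1}\le\Big(1+\frac4N\Big)\lambda_k\quad\text{for }k=1,2,3 .
\]
If $1\le s\le N$ and $k\le2^{s-1}\binom Ns$, then $\lambda_{k+1}\le(1+32s/N)\lambda_1$.
\end{corollary}

For the Heisenberg group $\mathbb H^n$, with its standard CR structure, the first inequality reads $\lambda_2+\dots+\lambda_{2n+2}\le(2n+5)\lambda_1$. In particular $\lambda_2/\lambda_1\le7/3$ on $\mathbb H^1$, which is less than the ratio $2.538\ldots$ of the Euclidean disc.

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose real functions $\varphi=\varphi_\eta\in C_c^\infty(\Omega)$ of unit $L^2$ norm that converge to $u_1$ in $S^1_0(\Omega)$ as $\eta\to0$. Let $F$ be the Knothe--Rosenblatt map of $\rho=\varphi^2+\eta g$. Since $K=\int|\gH u_1|^2$, inequality \eqref{fisher} gives
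\begin{equation}\label{IK}
I(\rho)\le4K+o(1).
\end{equation}
The form $q_1=q-\lambda_1\|\cdot\|_{L^2}^2$ is nonnegative, and $q_1(\varphi)\to0$. For every smooth function $\zeta$ on $\mathcal C$, real or complex,
\begin{equation}\label{gs}
q_1(\zeta\varphi)=\int|\gH\zeta|^2\varphi^2+q_1(\varphi,|\zeta|^2\varphi).
\end{equation}

We will use the min-max principle in the following form. If $w_1,\dots,w_L\in S^1_0(\Omega)$ depend on $\eta$ and their Gram matrix in $L^2$ tends to the identity, then
\begin{equation}\label{fan}
\sum_{i=1}^L(\lambda_i-\lambda_1)\le\liminf_{\eta\to0}\sum_{i=1}^Lq_1(w_i).
\end{equation}

To prove \eqref{t1a}, let $\chi\not\equiv0$ be a smooth, bounded, odd function on $\R$ with $|\chi'|\le1$. Set
\[
\zeta_j=\chi(\Phi^{-1}(F_j)),\qquad \sigma^2=\int_\R\chi^2\,d\Phi .
\]
For the measure $\rho\,dx/\rho_0$, the functions $\zeta_j$ are independent, with mean $0$ and variance $\sigma^2$. They are uniformly bounded and $\rho-\varphi^2$ has mass $\eta$. Hence the Gram matrix of $\varphi,\zeta_1\varphi/\sigma,\dots,\zeta_N\varphi/\sigma$ tends to the identity.

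By Lemma \ref{lem2} and \eqref{IK},
\[
\sum_{j=1}^N\int|\gH\zeta_j|^2\varphi^2\le4K+o(1).
\]
In particular $\zeta_j^2\varphi$ stays bounded in $S^1_0(\Omega)$, and so
\[
|q_1(\varphi,\zeta_j^2\varphi)|\le q_1(\varphi)^{1/2}q_1(\zeta_j^2\varphi)^{1/2}\longrightarrow0 .
\]
From \eqref{gs} and \eqref{fan} we get $\sum_{j=1}^N(\lambda_{j+1}-\lambda_1)\le4K/\sigma^2$. Letting $\chi$ tend to the identity function, we have $\sigma\to1$, and \eqref{t1a} follows.

To prove \eqref{t1b}, take $\zeta_m=\exp(2\pi i\,m\cdot F)$ for $m\in\mathcal S$. Differences of elements of $\mathcal S$ lie in $\Z^N$, so the Gram matrix of the functions $\zeta_m\varphi$ tends to the identity. The symmetry of $\mathcal S$ gives $\sum_mm_jm_l=\delta_{jl}\sum_m|m|^2/N$. Therefore
\[
\sum_{m\in\mathcal S}\int|\gH\zeta_m|^2\varphi^2
=\frac{4\pi^2}N\sum_{m\in\mathcal S}|m|^2\sum_{j=1}^N\int|\gH F_j|^2\varphi^2
\le\frac{4I(\rho)}N\sum_{m\in\mathcal S}|m|^2 .
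\]
As $|\zeta_m|=1$, the last term of \eqref{gs} is $q_1(\varphi)$, and \eqref{t1b} follows from \eqref{IK} and \eqref{fan}.

Finally, let $M=\lceil k^{1/N}\rceil$ and $\mathcal S=\{-\frac{M-1}2,-\frac{M-3}2,\dots,\frac{M-1}2\}^N$. This set has at least $k$ elements, and the mean of $|m|^2$ on it is $N(M^2-1)/12$. The left side of \eqref{t1c} is nondecreasing in $k$, so it is at most $\frac43(M^2-1)K\le4k^{2/N}K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The first inequality and the case $k=1$ follow from \eqref{t1a} and Lemma \ref{lem1}.

For $k=2,3$ we use the nodal argument of Ashbaugh and Benguria \cite{AB3}. The eigenfunctions are smooth in $\Omega$. Since $\Omega$ is connected, $u_1$ does not vanish, by the strong maximum principle, and so $u_2$ changes sign. The restriction of $u_2$ to a nodal domain $D$ belongs to $S^1_0(D)$ (see \cite[Section 2]{FH}). Hence $\lambda_1(D)\le\lambda_2(\Omega)$ and $\lambda_2(D)\le(1+4/N)\lambda_2(\Omega)$. Using two disjoint nodal domains, we obtain $\lambda_4\le(1+4/N)\lambda_2$.

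For the last assertion, let $\mathcal S$ be the set of vectors in $\{-1,0,1\}^N$ with exactly $s$ nonzero coordinates. Then $|\mathcal S|=2^s\binom Ns\ge2k$, so at least half of the terms on the left of \eqref{t1b} are not less than $\lambda_{k+1}-\lambda_1$.
\end{proof}

\section{Gaps between consecutive eigenvalues}

\begin{theorem}\label{thm2}
Let $\Delta_H$ be a triangular operator on $\R^N$, let $\Omega$ be a bounded open set and assume that $V\ge0$. The Dirichlet eigenvalues of $-\Delta_H+V$ in $\Omega$ satisfy, for every $k\ge1$,
\begin{equation}\label{t2a}
\lambda_{k+1}-\lambda_k\le\frac4{\sqrt N}\sqrt{\lambda_k\lambda_{k+1}}
\end{equation}
and
\begin{equation}\label{t2b}
\sqrt{\lambda_{k+1}-\lambda_1}-\sqrt{\lambda_k-\lambda_1}\le4\sqrt{\frac{\lambda_k}N}.
\end{equation}
\end{theorem}

A potential of arbitrary sign is handled by subtracting $\inf_\Omega V$. Note that \eqref{t2b} gives a gap of order $\lambda_k/N$ whenever $\lambda_k-\lambda_1$ is of that order.

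\begin{corollary}\label{cor2}
On every bounded domain of a Carnot group of dimension $N$, and for every $k\ge1$, the Dirichlet eigenvalues of $-\Delta_H$ satisfy
\[
\frac{\lambda_{k+1}}{\lambda_k}\le\Big(\frac2{\sqrt N}+\sqrt{1+\frac4N}\Big)^2 .
\]
\end{corollary}

This is smaller than the bound $1+4/d$ of \cite{AE} as soon as $N>d(d+4)$.

The proof of Theorem \ref{thm2} rests on a topological lemma. Let $S^\pm$ be the complex half-spin spaces of $\R^{2N}$, each of dimension $2^{N-1}$. Let $\gamma(a):S^+\to S^-$, for $a\in\R^{2N}$, be Clifford multiplication. It is linear in $a$, and
\begin{equation}\label{cliff}
\operatorname{Re}\langle\gamma(a)s,\gamma(b)s\rangle=\langle a,b\rangle|s|^2,\qquad s\in S^+ .
\end{equation}
We need the following classical fact \cite{ABS} (see also \cite[Chapter I, \S9]{LM}). The vector bundle on the sphere $\mathbb S^{2N}$ with clutching function $\gamma|_{\mathbb S^{2N-1}}$ represents a generator of $\widetilde K(\mathbb S^{2N})$. In particular, its Chern class $c_N$ is nonzero.

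\begin{lemma}\label{lem3}
Let $E\neq\{0\}$ be a finite-dimensional Hermitian space, and let $Z$ be a continuous map from the unit sphere of $E\otimes S^+$ to $E\otimes S^-$. Assume that
\[
Z(e^{i\theta}U)=e^{i\theta}Z(U),\qquad \operatorname{Re}\langle Z(U),\gamma(a)U\rangle=0
\]
for all $U$, all $\theta\in\R$ and all $a\in\R^{2N}$. Then $Z$ has a zero.
\end{lemma}

\begin{proof}
Put $k=\dim E$ and $M=k2^{N-1}\ge N$, and suppose that $Z$ has no zero. For $|a|\le1$, set
\[
\Psi(a,U)=\gamma(a)U+(1-|a|)Z(U).
\]
This never vanishes, since $\Psi(0,U)=Z(U)$ and $\operatorname{Re}\langle\Psi(a,U),\gamma(a)U\rangle=|a|^2$.

Let $\xi$ be the rank $M$ bundle on $\mathbb S^{2N}$ obtained by gluing the trivial bundles $E\otimes S^+$ and $E\otimes S^-$ over the two hemispheres by means of $\gamma$. It is the sum of $k$ copies of the bundle above. The sphere has no cohomology in degrees strictly between $0$ and $2N$, so $c_N$ is additive and $c_N(\xi)\ne0$.

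The map $U\mapsto U$ on the first hemisphere and the map $\Psi$ on the second match along the equator, and both commute with multiplication by $e^{i\theta}$. They therefore define a nowhere vanishing section of $\xi\otimes\mathcal O(1)$ over $\mathbb S^{2N}\times\C P^{M-1}$. However, with $x=c_1(\mathcal O(1))$,
\[
c_M(\xi\otimes\mathcal O(1))=x^M+c_N(\xi)\,x^{M-N}=c_N(\xi)\,x^{M-N}\ne0,
\]
because $0\le M-N\le M-1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose orthonormal functions $\varphi_1,\dots,\varphi_k\in C_c^\infty(\Omega)$, depending on $\eta$, that converge to $u_1,\dots,u_k$ in $S^1_0(\Omega)$ as $\eta\to0$. Let $E$ be their complex span, and let $\Pi$ be the orthogonal projection onto $E$, acting componentwise on vector-valued functions. Each unit vector $U\in E\otimes S^+$ is an $S^+$-valued function on $\Omega$, and $q(U)\le\lambda_k+o(1)$ uniformly in $U$.

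For such a $U$, let $F$ be the Knothe--Rosenblatt map of $\rho=|U|^2+\eta g$, and set
\[
\omega=\frac1{\sqrt N}\big(e^{2\pi iF_1},\dots,e^{2\pi iF_N}\big)\in\C^N=\R^{2N},\qquad \bar\omega=\int\omega\,|U|^2 .
\]
Here $\bar\omega$ is a constant vector. We have $|\omega|=1$ and $\int\omega\rho=0$, so $|\bar\omega|\le\eta$. For fixed $\eta$, the function $\omega$ depends continuously on $U$, uniformly on $\overline\Omega$, and it depends only on $|U|^2$. Define
\[
Z(U)=\Pi\big[\gamma(\omega-\bar\omega)U\big].
\]
Since $\gamma(a)U\in E\otimes S^-$, identity \eqref{cliff} gives
\[
\operatorname{Re}\langle Z(U),\gamma(a)U\rangle_{L^2}=\int\langle\omega-\bar\omega,a\rangle|U|^2=0 .
\]
By Lemma \ref{lem3} we may choose $U$ with $Z(U)=0$.

The function $w=\gamma(\omega)U$ is smooth and compactly supported in $\Omega$. It satisfies $|w|=|U|$ pointwise and $\|\Pi w\|=|\bar\omega|\le\eta$. Its projection onto the span of $u_1,\dots,u_k$ thus tends to zero, and since $q\ge0$,
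\begin{equation}\label{low}
q(w)\ge\lambda_{k+1}-o(1).
\end{equation}

Let us bound $q(w)$ from above. Where $U\ne0$, write $U=|U|\hat U$, and put
\[
A=q(|U|),\qquad B=\int_{\{U\ne0\}}|U|^2|\gH\hat U|^2 .
\]
The gradients of $U$, $|U|$ and $w$ vanish almost everywhere on $\{U=0\}$. Therefore
\[
A\ge\lambda_1,\qquad A+B=q(U)\le\lambda_k+o(1),
\]
and
\[
q(w)=A+\int_{\{U\ne0\}}|U|^2\big|\gH(\gamma(\omega)\hat U)\big|^2 .
\]
By \eqref{cliff}, $|\gH(\gamma(\omega)\hat U)|\le|\gH\hat U|+|\gH\omega|$. By Lemma \ref{lem2}, \eqref{fisher} and the assumption $V\ge0$,
\[
\int|U|^2|\gH\omega|^2\le\frac{4\pi^2}N\sum_{j=1}^N\int|\gH F_j|^2\rho\le\frac{4I(\rho)}N\le\frac{16A}N+o(1).
\]
Put $b=4/\sqrt N$. Combining these estimates with \eqref{low} and letting $\eta\to0$ along a subsequence, we find numbers $A\ge\lambda_1$ and $B\ge0$ such that
\begin{equation}\label{AB}
A+B\le\lambda_k,\qquad \lambda_{k+1}\le A+\big(\sqrt B+b\sqrt A\big)^2 .
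\end{equation}

The last expression is a quadratic form in $(\sqrt A,\sqrt B)$ with determinant $1$ and trace $2+b^2$. Its largest eigenvalue is $t^2$, where $t>1$ solves $t-1/t=b$. Hence $\lambda_{k+1}\le t^2\lambda_k$. This is equivalent to \eqref{t2a}, and it is the bound of Corollary \ref{cor2}.

From \eqref{AB} we also get
\[
\lambda_{k+1}-\lambda_1\le\big(\sqrt{A-\lambda_1+B}+b\sqrt A\big)^2\le\big(\sqrt{\lambda_k-\lambda_1}+b\sqrt{\lambda_k}\big)^2,
\]
which is \eqref{t2b}.
\end{proof}

\section{Applications to solvable groups and symmetric spaces}

Let $G$ be a split solvable group with a left-invariant Riemannian metric, and let $X_1,\dots,X_N$ be a left-invariant orthonormal frame. Set
\[
\lambda_0=\frac14\sum_{a=1}^N(\operatorname{tr}\operatorname{ad}X_a)^2 .
\]
By the Iwasawa decomposition, every symmetric space of noncompact type is isometric to such a group, and $\lambda_0$ is then the bottom of its $L^2$ spectrum. For the real hyperbolic space of curvature $-1$ one has $\lambda_0=(N-1)^2/4$. For nilpotent groups $\lambda_0=0$.

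\begin{theorem}\label{thm3}
Let $\Omega$ be a bounded domain of a split solvable group of dimension $N$ with a left-invariant Riemannian metric, for example a symmetric space of noncompact type. Let $\lambda_i$ be the Dirichlet eigenvalues of the Laplace--Beltrami operator in $\Omega$, and put $\mu_i=\lambda_i-\lambda_0$. Then
\[
\sum_{j=1}^N\mu_{j+1}\le(N+4)\mu_1,
\]
and, for every $k\ge1$,
\[
\mu_{k+1}-\mu_k\le\frac4{\sqrt N}\sqrt{\mu_k\mu_{k+1}},\qquad \frac1k\sum_{i=1}^k\mu_i\le\big(1+4k^{2/N}\big)\mu_1 .
\]
\end{theorem}

\begin{proof}
In the coordinates of Lemma \ref{lem1}, the Riemannian volume is $\delta\,dx$, where $\delta$ is a constant multiple of a character of $G$. The numbers $h_a=X_a\log\delta$ are constant, with $|h_a|=|\operatorname{tr}\operatorname{ad}X_a|$. For real $u\in C_c^\infty(\Omega)$ and $v=\sqrt\delta\,u$, we have $\int vX_av\,dx=0$, and so
\[
\int\sum_a(X_au)^2\delta\,dx=\int\sum_a\Big(X_av-\frac{h_a}2v\Big)^2dx=\int\Big(\sum_a(X_av)^2+\lambda_0v^2\Big)dx .
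\]
Thus the $\mu_i$ are the eigenvalues of the triangular operator $-\sum_aX_a^2$, and Theorems \ref{thm1} and \ref{thm2} apply.
\end{proof}

In real hyperbolic space, Cheng and Yang \cite{CY} proved Yang's inequality for the numbers $\mu_i$ with the constant $4$, which gives $\mu_{k+1}/\mu_k\le5$. Cheng conjectured that it holds with the constant $4/N$; see \cite{Luo} for the statement and partial results, and \cite{BL} for a comparison of $\lambda_2$ with geodesic balls. Theorem \ref{thm3} contains the case $k=1$ of that conjecture, and it improves the bound $5$ for all $k$ when $N\ge6$.

\section{Optimality of the topological dimension}

For a Carnot group $G$, let
\[
c(G)=\sup_\Omega\frac{\lambda_2(\Omega)}{\lambda_1(\Omega)}-1,
\]
where $\Omega$ runs over bounded domains and $V=0$. Corollary \ref{cor1} says that $c(G)\le4/N$.

Given $r\ge2$ and $\ell\ge1$, let $G_{r,\ell}$ be the space $\R\times(\R^r)^\ell$, with coordinates $(x,t_1,\dots,t_\ell)$ and group law
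\[
\big(x,(t_k)_k\big)\cdot\big(x',(t'_k)_k\big)=\big(x+x',(t_k+e^{xJ}t_k')_k\big).
\]
Here $J$ is the nilpotent matrix with $Je_i=e_{i+1}$ for $i<r$ and $Je_r=0$. This is a Carnot group of step $r$, with horizontal frame
\begin{equation}\label{frame}
X=\partial_x,\qquad Y_k=P(x)\cdot\nabla_{t_k}\quad(1\le k\le\ell),
\end{equation}
where $P(x)=(1,x,\dots,x^{r-1}/(r-1)!)$. Its three dimensions are
\[
d=\ell+1,\qquad N=r\ell+1,\qquad Q=\frac{r(r+1)}2\,\ell+1 .
\]
After a linear change of the variables $t_k$, the components of $P$ can be replaced by any basis of the polynomials of degree less than $r$.

\begin{theorem}\label{thm4}
For every $r\ge2$,
\[
\lim_{\ell\to\infty}N\,c(G_{r,\ell})=4 .
\]
\end{theorem}

\begin{corollary}\label{cor3}
The inequality $\lambda_2/\lambda_1\le1+4/Q$ fails on some domains of the step-two group $G_{2,\ell}$ when $\ell$ is large. Moreover, $Q\,c(G)$ is unbounded on the class of Carnot groups.
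\end{corollary}

Indeed, $Q\,c(G_{r,\ell})\to2(r+1)$ as $\ell\to\infty$.

We will first construct examples with a nonnegative potential, and then replace the potential by small holes. The next lemma adapts to Carnot groups a classical construction \cite{RT,CM}.

\begin{lemma}\label{lem4}
Let $G$ be a Carnot group with $Q\ge3$, let $\Omega$ be a bounded open set, and let $V\in C_c^\infty(G)$ be nonnegative. The Dirichlet eigenvalues of $-\Delta_H+V$ in $\Omega$ satisfy $\lambda_2/\lambda_1\le1+c(G)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the fundamental solution of $-\Delta_H$. It is locally integrable, smooth and positive away from the identity, and homogeneous of degree $2-Q$ (see \cite{Fo} and \cite[Chapter 5]{BLU}). Choose positive measures $\nu_m$ with finite support, contained in a fixed compact set, that converge weakly to $V\,dx$. Set
\[
h_m(x)=\int\Gamma(y^{-1}x)\,\big(d\nu_m(y)-V(y)\,dy\big),
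\]
\[
w_m=(1-h_m)_+,\qquad \Omega_m=\Omega\cap\{h_m<1\}.
\]
The map $y\mapsto\Gamma(y^{-1}\,\cdot)$ is continuous with values in $L^1(\Omega)$, so $h_m\to0$ in $L^1(\Omega)$. The functions $h_m$ are bounded below on $\Omega$, uniformly in $m$, and tend to $+\infty$ at the atoms of $\nu_m$. Hence the $w_m$ are Lipschitz on $\overline\Omega$, uniformly bounded, and converge to $1$ in $L^2(\Omega)$.

In $\Omega_m$ we have $-\Delta_Hw_m=V$, so that
\begin{equation}\label{wm}
\int\gH w_m\cdot\gH\zeta=\int V\zeta,\qquad \zeta\in S^1_0(\Omega_m).
\end{equation}
Let $\psi\in C_c^\infty(\Omega)$. Then $w_m\psi\in S^1_0(\Omega_m)$, and \eqref{wm} with $\zeta=w_m\psi^2$ gives
\[
\int|\gH(w_m\psi)|^2=\int\big(w_m^2|\gH\psi|^2+Vw_m\psi^2\big)\longrightarrow q(\psi).
\]
Write $\lambda_i(\Omega_m)$ for the eigenvalues of $-\Delta_H$ in $\Omega_m$, without potential. The min-max principle yields $\limsup\lambda_i(\Omega_m)\le\lambda_i$. The same identity shows that $\gH w_m$ is bounded in $L^2_{\rm loc}(\Omega)$, and hence tends weakly to zero there.

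Let $v_m$ be the $i$-th normalized eigenfunction of $\Omega_m$, for $i=1$ or $2$. Along a subsequence, $\lambda_i(\Omega_m)\to\lambda_i^*$ and $v_m\to v$, weakly in $S^1_0(\Omega)$ and strongly in $L^2$. We test the equation of $v_m$ with $w_m\psi$ and apply \eqref{wm} to $\zeta=\psi v_m$:
\[
\lambda_i(\Omega_m)\int v_mw_m\psi=\int w_m\gH v_m\cdot\gH\psi+\int V\psi v_m-\int v_m\gH w_m\cdot\gH\psi .
\]
In the limit, $q(v,\psi)=\lambda_i^*\int v\psi$. We obtain two orthonormal eigenfunctions of $-\Delta_H+V$ with eigenvalues $\lambda_1^*\le\lambda_2^*$. Therefore $\lambda_i^*=\lambda_i$ for $i=1,2$.

Finally, some connected component of $\Omega_m$ has first eigenvalue $\lambda_1(\Omega_m)$, and its second eigenvalue is at least $\lambda_2(\Omega_m)$. Thus $\lambda_2(\Omega_m)/\lambda_1(\Omega_m)\le1+c(G)$, and we let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Only the lower bound remains to be proved. Fix $r$ and $\eta\in(0,1)$. The objects $\phi$, $p$, $\kappa$ and $\sigma$ chosen below do not depend on $\ell$.

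\medskip
\noindent\emph{Step 1: a weight on $[-1,1]$.} Put $e(x)=(1,x,\dots,x^{r-1})^T$ and, for a probability measure $\nu$ on $[-1,1]$, let $M_\nu=\int ee^T\,d\nu$. Following Kiefer and Wolfowitz \cite{KW}, choose $\nu$ maximizing $\det M_\nu$. Differentiating $\log\det M$ along $(1-s)\nu+s\delta_x$ at $s=0$ gives $e(x)^TM_\nu^{-1}e(x)\le r$ on $[-1,1]$.

Approximate $\nu$ weakly by a probability measure $\phi^2dx$, where $\phi$ is the product of $\cos(\pi x/2)$ and a smooth positive function on $[-1,1]$ that is constant near each endpoint. If the approximation is close enough, the vector of polynomials $p=M_{\phi^2dx}^{-1/2}\,e$ satisfies
\begin{equation}\label{p}
\int_{-1}^1pp^T\phi^2\,dx=\mathrm{Id},\qquad 0<|p|^2\le(1+\eta)r\quad\text{on }[-1,1].
\end{equation}

The function $\phi''/\phi$ is bounded, say by $C_0$. The measure $\phi^2dx$ satisfies a Poincar\'e inequality with some constant $\kappa>0$, namely the first spectral gap of the Dirichlet operator $-\partial_x^2+\phi''/\phi$. Choose $\sigma>0$ with $\sigma^2(1+2r/\eta)\le\kappa$. We claim that, for smooth $v:[-1,1]\to\R^r$,
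\begin{equation}\label{oned}
\int\big(|v'|^2+\sigma^2(p\cdot v)^2\big)\phi^2\ge(1-\eta)\sigma^2\int|v|^2\phi^2 .
\end{equation}
Indeed, write $v=\bar v+v^\circ$ with $\bar v=\int v\phi^2$. Using \eqref{p} and $(a+b)^2\ge(1-\eta)a^2-b^2/\eta$, we see that the left side is at least
\[
(1-\eta)\sigma^2|\bar v|^2+\Big(\kappa-\frac{2r\sigma^2}\eta\Big)\int|v^\circ|^2\phi^2 .
\]

\medskip
\noindent\emph{Step 2: a ground state and its gap.} Use the coordinates on $G_{r,\ell}$ in which \eqref{frame} holds with $P=\sigma p$. On the strip $\{|x|<1\}$ let
\[
u=(2\pi)^{-r\ell/4}\phi(x)\,e^{-|t|^2/4},\qquad S=\frac1{|p(x)|^2}\sum_{k=1}^\ell\big(p(x)\cdot t_k\big)^2 .
\]
Then $u^2$ is a probability density; we write $\mathbf E$ for the corresponding expectation. A direct computation gives
\begin{equation}\label{W}
W:=\frac{\Delta_Hu}u=\frac{\phi''}\phi+\frac{\sigma^2|p|^2}4(S-2\ell).
\end{equation}
For $f$ smooth and compactly supported in the strip,
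\begin{equation}\label{energy}
\int|\gH(fu)|^2+Wf^2u^2=\mathcal E(f):=\mathbf E\Big[(\partial_xf)^2+\sigma^2\sum_k(p\cdot\nabla_{t_k}f)^2\Big].
\end{equation}
We claim that
\begin{equation}\label{gap}
\mathcal E(f)\ge(1-\eta)\sigma^2\,\mathbf E f^2\qquad\text{if }\mathbf Ef=0 .
\end{equation}

To see this, expand $f=\sum_{m\ge0}f_m$, where $f_m(x,\cdot)$ is a combination of Hermite polynomials in $t$ of total degree $m$. The operator $\partial_x$ preserves this degree and $p\cdot\nabla_{t_k}$ lowers it by one, so $\mathcal E(f)=\sum_m\mathcal E(f_m)$. For $m=0$ the required bound follows from $\kappa\ge\sigma^2$.

For $m\ge1$, apply \eqref{oned} to $v=\nabla_{t_k}f_m(\cdot,t)$, sum over $k$ and integrate in $t$. Since $\mathbf E|\nabla_th|^2=m\,\mathbf Eh^2$ for $h=f_m$ and for $h=\partial_xf_m$, we obtain
\[
m\,\mathbf E(\partial_xf_m)^2+\sigma^2\sum_k\mathbf E(p\cdot\nabla_{t_k}f_m)^2\ge(1-\eta)\sigma^2m\,\mathbf Ef_m^2 .
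\]
The left side is at most $m\,\mathcal E(f_m)$. This proves \eqref{gap}.

\medskip
\noindent\emph{Step 3: localization.} Let
\[
D=\{|x|<1,\ S>(1-\eta)\ell\},\qquad \Lambda=C_0+\frac{(1+\eta)^2\sigma^2r\ell}4 .
\]
By \eqref{p} and \eqref{W}, $W+\Lambda\ge0$ on $D$.

Take a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $f=\chi(S-(1-\eta)\ell)$. For each $x$, the variable $S$ has the chi-square law with $\ell$ degrees of freedom. The event $\{S\le(1-\eta)\ell+2\}$ therefore has exponentially small probability as $\ell\to\infty$. Also $|\gH S|\le C(1+|t|^2)$ with $C$ independent of $\ell$, so $\mathbf E|\gH S|^4=O(\ell^4)$. By the Cauchy--Schwarz inequality,
\[
\mathcal E(f)\to0,\qquad \mathbf Ef^2\to1\qquad\text{as }\ell\to\infty .
\]
We can cut off $f$ at large $|t|$ and near $x=\pm1$ at an arbitrarily small cost, because $u^2$ is Gaussian in $t$ and vanishes to second order at $x=\pm1$. We may thus assume that $f\in C_c^\infty(D)$.

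Let $\Omega$ be a bounded open set containing the support of $f$, with $\overline\Omega\subset D$. Choose a nonnegative $V\in C_c^\infty(G_{r,\ell})$ equal to $W+\Lambda$ on $\Omega$. By \eqref{energy}, \eqref{gap} and the min-max principle, the eigenvalues of $-\Delta_H+V$ in $\Omega$ satisfy
\[
\lambda_1\le\Lambda+o(1),\qquad \lambda_2\ge\Lambda+(1-\eta)\sigma^2 .
\]
Lemma \ref{lem4} now gives
\[
\liminf_{\ell\to\infty}N\,c(G_{r,\ell})\ge\lim_{\ell\to\infty}\frac{(r\ell+1)\big((1-\eta)\sigma^2-o(1)\big)}{\Lambda+o(1)}=\frac{4(1-\eta)}{(1+\eta)^2}.
\]
Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
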